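\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\One}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}

\title{A counting proof of the low-degree phase transition\\ for planted clique with non-adaptive queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the detection of a planted clique of size $k=\Theta(n^{1/2+\delta})$ by a low-degree polynomial that sees only $O(n^\gamma)$ entries of the adjacency matrix, chosen in advance. Mardia, Verchand, and Wein proved that this task has a phase transition at $\gamma=3(1/2-\delta)$. We give a short, self-contained proof of their theorem in full, including the lower bound against every query pattern and every polynomial of degree $o(\log^2 n)$.

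The lower bound counts subgraphs of the query pattern by means of a maximal matching, and the upper bound computes two moments of a signed star count. Both proofs need only elementary counting and the Cauchy--Schwarz inequality.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the planted clique problem~\cite{Jer92,Kuc95}, one must decide whether a graph on $n$ vertices was drawn from $G(n,1/2)$, or from $G(n,1/2)$ with a clique added on $k$ random vertices. Polynomial-time algorithms are known once $k=\Omega(\sqrt n)$~\cite{AKS98}. When $k=\Theta(n^{1/2+\delta})$ with $0<\delta<1/2$, most of the graph need not even be read: estimating a few vertex degrees solves the problem in time $\widetilde O(n^3/k^3)$~\cite{MAC20}. With unlimited computation, $\widetilde O(n^2/k^2)$ queries are enough~\cite{RS20}, so a lower bound of order $n^3/k^3$ has to restrict the algorithm.

Mardia, Verchand, and Wein~\cite{MVW24} proved such a bound for \emph{non-adaptive low-degree algorithms}, which fix a set of entries (the \emph{mask}) and evaluate a low-degree polynomial on them. They showed that $n^3/k^3$ is the critical mask size, up to a factor $n^{o(1)}$ (Theorem~\ref{thm:main} below). The difficulty is that the mask is arbitrary. After discarding its high-degree vertices, they repeatedly move edges between the remaining ones, show that no move decreases a certain bound on the low-degree likelihood ratio, and arrive at a mask with few vertices. This mask is then handled using negative association, a convex comparison theorem, and estimates for binomial moments. Their upper bound combines a polynomial approximation of a threshold function with Bernstein's inequality for negatively associated variables.

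We give a simpler proof of both bounds. For the lower bound we keep the first step of~\cite{MVW24} and replace everything after it with one count (Lemma~\ref{lem:count}). The count applies to any graph with few edges and small degrees, so the mask never has to be rearranged. For the upper bound we sum over stars whose leaves lie in separate blocks, which makes the second moment bound a product. No outside result is used in either proof. We do not recover the additional structural finding of~\cite{MVW24}, that every mask is dominated by a highly structured one, which is not part of their main theorem.

\subsection{Further related work}\label{sec:related}

\paragraph{Low-degree polynomials.}
The survey~\cite{Wei25} describes this model of computation and its limitations. When the whole graph is observed, the standard lower bound for planted clique expands a polynomial in monomials and groups them by their number of vertices~\cite{BHK19,Hop18}. We follow that outline. Restricting the planted distribution to a likely event is also an established technique~\cite{BEH22,CGH22}. The event that we use, namely that the clique avoids the high-degree vertices of the mask, is due to~\cite{MVW24}.

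\paragraph{Counting subgraphs.}
It is a textbook fact that the endpoints of a maximal matching cover all edges. Feige et al.~\cite{FGN20} used matchings of queried pairs to encode cliques in their query lower bounds for $G(n,1/2)$. Elimelech and Huleihel~\cite{EH25} count subgraphs of a planted graph through its vertex cover number and maximum degree. Lemma~\ref{lem:count} applies reasoning of this kind to the mask. Our test statistic is a variant of the signed star counts that Yu, Zadik, and Zhang~\cite{YZZ24} analyzed for fully observed graphs. We evaluate it on a rectangular mask, as in~\cite{MAC20,MVW24}.

\paragraph{Query complexity.}
Detection from edge queries has also been studied for planted dense subgraphs~\cite{HMP21} and for arbitrary planted subgraphs~\cite{Hul26}. The lower bounds in these works are information-theoretic, and for cliques they concern the scale $n^2/k^2$. We know of no earlier proof of Theorem~\ref{thm:main}(a) other than that of~\cite{MVW24}.

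\subsection{Open problems}\label{sec:open}

Two questions raised in~\cite{MVW24} are not resolved by our argument.
\begin{itemize}
\item \emph{Adaptive queries.} We use that the mask is independent of the clique. Is there a similar count when later queries depend on earlier answers?
\item \emph{General algorithms.} Does the planted clique conjecture imply the same lower bound for all polynomial-time tests and arbitrary masks?
\end{itemize}

\section{Problem setup and main results}\label{sec:setup}

We use the model of~\cite{MVW24}. Throughout, $p:=k/n$, logarithms are natural, and limits are taken as $n\to\infty$.

\begin{definition}[Masks]
A mask is a set $M\subseteq\binom{[n]}{2}$, regarded as a graph. For $\alpha\subseteq M$, we write $|\alpha|$ for the number of edges of $\alpha$ and $V(\alpha)$ for the set of their endpoints.
\end{definition}

\begin{definition}[Null and planted distributions]
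The observation is a vector $Y\in\{-1,+1\}^M$. Under $\QQ=G(n,M)$, its entries are independent uniform signs. Under $\PP=G(n,k,M)$, we first draw a uniformly random $k$-element set $K\subseteq[n]$. We then set $Y_{ij}=+1$ whenever $i,j\in K$, and let the other entries be independent uniform signs. We also write $\PP$ for the joint law of $(K,Y)$.
\end{definition}

\begin{definition}[Separation]
For a polynomial $f$ in $Y$, let
\[
\mu:=\EE_\PP[f]-\EE_\QQ[f]
\qquad\text{and}\qquad
\sigma^2:=\max\{\Var_\PP(f),\Var_\QQ(f)\}.
\]
A sequence of polynomials separates $\PP$ and $\QQ$ weakly if $\sigma=O(|\mu|)$, and strongly if $\sigma=o(|\mu|)$. In both cases $\mu\neq0$ is understood for large $n$, so that constants do not qualify.
\end{definition}

\begin{theorem}[Mardia, Verchand, and Wein~\cite{MVW24}]\label{thm:main}
Let $\delta\in(0,1/2)$ and $\gamma\in(0,2)$ be constants, and let $k=\Theta(n^{1/2+\delta})$.
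\begin{itemize}
\item[(a)] (Lower bound) Suppose $\gamma<3(1/2-\delta)$. For all masks with $|M|=O(n^\gamma)$ and all polynomials of degree $o(\log^2n)$, we have $|\mu|\le o(1)\cdot\sigma$. In particular, weak separation is impossible.
\item[(b)] (Upper bound) Suppose $\gamma>3(1/2-\delta)$. Then strong separation is achieved by some masks with $|M|=O(n^\gamma)$ and some polynomials whose degree depends only on $\gamma$ and $\delta$.
\end{itemize}
\end{theorem}

We prove (a) in Section~\ref{sec:lb} and (b) in Section~\ref{sec:ub}. Both proofs start from the moments of the monomials $Y^\alpha:=\prod_{\{i,j\}\in\alpha}Y_{ij}$, which satisfy $Y^\alpha Y^\beta=Y^{\alpha\triangle\beta}$.

\begin{fact}[Moments of monomials]\label{fact:moments}
The monomials $Y^\alpha$, $\alpha\subseteq M$, are orthonormal under $\QQ$. Under $\PP$, writing $v=|V(\alpha)|$,
\[
\EE_\PP[Y^\alpha\mid K]=\One\{V(\alpha)\subseteq K\}
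\qquad\text{and}\qquad
\EE_\PP[Y^\alpha]=\frac{k(k-1)\cdots(k-v+1)}{n(n-1)\cdots(n-v+1)}\le p^{v}.
\]
\end{fact}

Indeed, a product of independent uniform signs has mean zero unless it is empty, and the displayed fraction is the probability that $K$ contains $v$ given vertices.

\subsection{Overview of the lower bound proof}\label{sec:overview}

For a mask with $m$ edges, the argument is governed by the parameter $\lambda=pm^{1/3}$, which is polynomially small when $\gamma<3(1/2-\delta)$.

\paragraph{Step 1: Discarding vertices of high degree.}
At most $2m^{1/3}$ vertices have mask degree above $\Delta=m^{2/3}$, so the clique avoids all of them with probability at least $1-2\lambda$. It then suffices to show that $\sum_\alpha p^{2|V(\alpha)|}$ is small, where $\alpha$ ranges over nonempty sets of at most $D$ edges in the rest of the mask, and $D$ is the degree of the polynomial.

\paragraph{Step 2: Counting the remaining subgraphs.}
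Take a maximal matching in $\alpha$. Each matching edge supplies two vertices and can be chosen in at most $m\le\Delta^2$ ways. Each further vertex is a neighbor of a matched one, and can be chosen in at most $2D\Delta$ ways. Thus there are roughly $\Delta$ choices per vertex, while each vertex has weight $p^2$. Since $\Delta p^2=\lambda^2$, the sum is dominated by a geometric series with a small ratio.

\section{Proof of the lower bound: Theorem~\ref{thm:main}(a)}\label{sec:lb}

We begin with the count and then deduce the theorem from it.

\begin{lemma}[Sparse masks have few small subgraphs]\label{lem:count}
Let $M_0$ be a graph with maximum degree at most $\Delta$ and at most $\Delta^2$ edges. For integers $v\ge2$ and $D\ge1$, the number of sets $\alpha\subseteq M_0$ with $|V(\alpha)|=v$ and $|\alpha|\le D$ is at most $\bigl(v\Delta e^{2\sqrt D}\bigr)^v$.
\end{lemma}

\begin{proof}
We first count the possible sets $V(\alpha)$. Take a maximal matching in $\alpha$, and let $r\ge1$ be its number of edges. There are at most $\Delta^{2r}$ choices for these edges. Each of the other $v-2r$ vertices lies on an edge of $\alpha$, whose other endpoint is matched by maximality. Such a vertex is therefore one of at most $2r\Delta\le v\Delta$ neighbors of the matched vertices. Hence the number of choices for $V(\alpha)$ is at most
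\[
\sum_{1\le r\le v/2}\Delta^{2r}(v\Delta)^{v-2r}
\le(v\Delta)^v\sum_{r\ge1}v^{-2r}\le(v\Delta)^v.
\]
Given $V(\alpha)$, we choose $d\le D$ edges from fewer than $v^2$ pairs. Since $d!\le D^d$, the number of ways to do so is at most
\[
\sum_{d=0}^D\frac{v^{2d}}{d!}
\le\sum_{d=0}^D\biggl(\frac{(v\sqrt D)^d}{d!}\biggr)^2
\le\biggl(\sum_{d\ge0}\frac{(v\sqrt D)^d}{d!}\biggr)^2
=e^{2v\sqrt D}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Set
\[
m:=\max\{|M|,1\},\qquad \Delta:=m^{2/3},\qquad \lambda:=pm^{1/3}.
\]
Then $\lambda=O(n^{-\eta})$, where $\eta:=1/2-\delta-\gamma/3>0$. Let $H$ be the set of vertices whose degree in $M$ exceeds $\Delta$, and let $\cE$ be the event $K\cap H=\emptyset$. Since $|H|\le2m/\Delta$, a union bound gives $\PP(\cE^c)\le p|H|\le2\lambda$. Let $M_0$ consist of the edges of $M$ with no endpoint in $H$. It has maximum degree at most $\Delta$ and at most $m\le\Delta^2$ edges, so Lemma~\ref{lem:count} applies to it.

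Let $f$ have degree at most $D$, where $1\le D=o(\log^2n)$. Using $Y_{ij}^2=1$ and subtracting a constant, we may write $f=\sum_{1\le|\alpha|\le D}c_\alpha Y^\alpha$. Then $\mu=\EE_\PP[f]$ and $\sum_\alpha c_\alpha^2=\Var_\QQ(f)\le\sigma^2$. We decompose
\begin{equation}\label{eq:split}
\mu\,\PP(\cE)=\EE_\PP[f\,\One_\cE]+\EE_\PP[(f-\mu)\One_{\cE^c}].
\end{equation}
By Cauchy--Schwarz, the last term is at most $\sigma\sqrt{2\lambda}$ in absolute value.

For the other term, Fact~\ref{fact:moments} gives $\EE_\PP[Y^\alpha\One_\cE]=\PP(V(\alpha)\subseteq K,\ K\cap H=\emptyset)$. This probability is at most $p^{|V(\alpha)|}$, and it vanishes unless $\alpha\subseteq M_0$. We also have $2\le|V(\alpha)|\le2D$ for every $\alpha$ in the expansion of $f$. Cauchy--Schwarz and Lemma~\ref{lem:count} therefore yield
\[
\bigl(\EE_\PP[f\,\One_\cE]\bigr)^2
\le\sigma^2\sum_{\substack{\alpha\subseteq M_0\\1\le|\alpha|\le D}}p^{2|V(\alpha)|}
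\le\sigma^2\sum_{v=2}^{2D}\bigl(v\Delta p^2e^{2\sqrt D}\bigr)^v
\le\sigma^2\sum_{v\ge2}\rho^v,
\qquad \rho:=2De^{2\sqrt D}\lambda^2.
\]
Since $2De^{2\sqrt D}=n^{o(1)}$ and $\lambda=O(n^{-\eta})$, we have $\rho\to0$. For large $n$ the last series is at most $2\rho^2$, and~\eqref{eq:split} gives
\[
|\mu|\le\frac{\sqrt2\,\rho+\sqrt{2\lambda}}{1-2\lambda}\cdot\sigma=o(1)\cdot\sigma.\qedhere
\]
\end{proof}

\textbf{Remark:} The proof needs only $\rho\to0$. It therefore covers all degrees $D\le c\log^2n$, for any constant $c<(1/2-\delta-\gamma/3)^2$.

\section{Proof of the upper bound: Theorem~\ref{thm:main}(b)}\label{sec:ub}

Lowering $\gamma$ only strengthens the claim, so we may assume $3(1/2-\delta)<\gamma<3/2$. In this section, set
\[
\eta:=\gamma/3-(1/2-\delta)>0,\qquad
\ell:=\lceil1/(4\eta)\rceil,\qquad
L:=\lceil n^{\gamma/3}\rceil,\qquad
\lambda:=pL=\Theta(n^\eta).
\]
Choose disjoint vertex sets $A,B_1,\dots,B_\ell$ with $|A|=L$ and $|B_1|=\dots=|B_\ell|=L^2$. This is possible for large $n$ because $L^2=o(n)$. The mask $M$ consists of all pairs between $A$ and $B_1\cup\dots\cup B_\ell$, so $|M|=\ell L^3=O(n^\gamma)$.

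Let $\cS$ be the family of stars with a center in $A$ and exactly one leaf in each $B_t$. It has $N:=L^{2\ell+1}$ members. Our polynomial, of degree $\ell$, is
\[
f(Y):=\sum_{\alpha\in\cS}Y^\alpha=\sum_{i\in A}\ \prod_{t=1}^{\ell}\ \sum_{j\in B_t}Y_{ij}.
\]

\begin{lemma}[Second moment of the star count]\label{lem:second}
With $\nu:=Np^{\ell+1}$, we have
\[
\EE_\PP[f^2]\le N+\nu^2\,(1+\lambda^{-1})(1+\lambda^{-2})^\ell.
\]
\end{lemma}

We first derive the upper bound from this lemma.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Every star has $\ell+1$ vertices, where $\ell$ is constant and $k\to\infty$. Fact~\ref{fact:moments} thus gives
\[
\EE_\QQ[f]=0,\qquad \Var_\QQ(f)=N,\qquad \mu=\EE_\PP[f]=(1+o(1))\,\nu.
\]
Since $(2\ell+1)\eta>1/2$, we have $\nu^2/N=p\lambda^{2\ell+1}=\Omega(n^{\delta})$, and hence $N=o(\nu^2)$. As $\lambda\to\infty$, Lemma~\ref{lem:second} now shows $\EE_\PP[f^2]\le(1+o(1))\nu^2$. Both variances are therefore $o(\nu^2)$, which means $\sigma=o(|\mu|)$.
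\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:second}]
By Fact~\ref{fact:moments}, $\EE_\PP[f^2]\le\sum_{\alpha,\beta\in\cS}p^{|V(\alpha\triangle\beta)|}$. The pairs with $\alpha=\beta$ contribute $N$.

For any $\alpha,\beta\in\cS$, let $X_0$ be the indicator that they have the same center, let $X_t$ be the indicator that they have the same leaf in $B_t$, and put $s:=X_1+\dots+X_\ell$. If the centers differ, the stars share no edge and $|V(\alpha\triangle\beta)|=2+2\ell-s$. If the centers agree and $\alpha\ne\beta$, the $s$ common edges cancel and $|V(\alpha\triangle\beta)|=1+2(\ell-s)$. In both cases,
\[
|V(\alpha\triangle\beta)|\ge2\ell+2-X_0-2s.
\]
For a uniformly random pair $(\alpha,\beta)\in\cS^2$, the indicators are independent, with $\EE[X_0]=1/L$ and $\EE[X_t]=1/L^2$ for $t\ge1$. The pairs with $\alpha\ne\beta$ thus contribute at most
\[
N^2p^{2\ell+2}\;\EE\bigl[p^{-X_0}\bigr]\prod_{t=1}^{\ell}\EE\bigl[p^{-2X_t}\bigr]
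\le\nu^2\Bigl(1+\frac1{pL}\Bigr)\Bigl(1+\frac1{p^2L^2}\Bigr)^{\ell}.\qedhere
\]
\end{proof}

\end{document}
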